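\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\port}{{:}}

\begin{document}

\title{Reversible Causal Graph Dynamics over Subshifts: Invertibility, Vertex-preservation, Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Arrighi, Martiel and Perdrix proved that a Causal Graph Dynamics which is bijective over the set of all graphs has a causal inverse. This was conjectured to hold over every graph subshift. We extend the theorem under two hypotheses on the subshift, neither of which can be dropped, and to transitive subshifts of $\Z^d$ of positive entropy. We disprove the conjecture itself. It holds for all subshifts exactly when there is at most one port, and for all subshifts of finite type exactly when there are at most two.
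\end{abstract}

\section{Introduction}

A bijective Cellular Automaton (CA) has an inverse which is again a CA \cite{Hedlund}. The proof uses only compactness and commutation with the shifts, so it applies equally well when the configurations are restricted to a subshift.

Causal Graph Dynamics (CGD) \cite{AD,AMN} let the underlying graph evolve together with its labels. A CGD consists of a map $F$ on pointed graphs, and of maps $R_X$ which say where the vertices of $X$ go in $F(X)$. Arrighi, Martiel and Perdrix \cite{AMP} considered CGD that are bijective over the set of \emph{all} graphs with given ports and labels. They proved that $R_X$ is then bijective for all large $X$, and deduced that $F^{-1}$ is a CGD.

Most models, however, live on a restricted family of graphs: trees, planar graphs, tilings. Families defined by forbidding disks are called graph subshifts \cite{ADG}. It is remarked in \cite[Sect.~3]{AMP} that both theorems carry over to them. Arrighi, Durbec and Emmanuel \cite[Sect.~3]{ADE} later pointed out that vertex-preservation may fail there, and conjectured that \emph{invertibility still implies reversibility over graph subshifts}. They proved this for their invisible matter dynamics, which preserve vertices by definition. The present paper settles the conjecture.

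From the viewpoint of Computer Science, we first enlarge the scope of the theorem. Call \emph{sector} a shift-invariant clopen part of a subshift. Invertibility implies reversibility as soon as every sector containing an infinite graph also contains a finite graph, and a graph without a certain kind of symmetry. This covers all subshifts stable under taking connected subgraphs, and for these we bound the size of the exceptional graphs explicitly. The implication also holds over transitive subshifts of $\Z^d$ of positive entropy (Theorem~\ref{th:rev}). When asymmetric graphs are plentiful, we characterize exactly which invertible CGD are reversible (Theorem~\ref{th:criterion}).

From the viewpoint of Mathematics, the main result is that the conjecture is false. It fails over binary trees, over an unlabelled subshift of finite type with three ports, over a subshift of the line $\Z$, and over a subshift in which finite graphs are dense. Together with the positive results, this determines the numbers of ports for which it holds (Theorem~\ref{th:ports}).

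From the viewpoint of Physics, the first three examples show how a bijective local law can lack a local time reversal. Two different spaces evolve into the same one, and only the position of the observer remembers which was the past.

Sections~\ref{sec:graphs} and~\ref{sec:cgd} set up the model and attach two integers to an invertible CGD. Section~\ref{sec:preservation} proves vertex-preservation, Section~\ref{sec:reversibility} proves reversibility, and Section~\ref{sec:counter} gives the counterexamples. We do not use the theorems of \cite{AMP}.

\section{Pointed graphs modulo, subshifts, and sectors}\label{sec:graphs}

\noindent\emph{Pointed graphs modulo.} We follow \cite{AMN,AMP}. Graphs are connected and at most countable. Each vertex has the same finite set $\pi$ of ports. An edge $\{u\port a,v\port b\}$ joins two distinct vertex-port pairs, and each such pair is used at most once. Vertices and edges may carry labels from fixed finite sets. We write $\X$ for the set of these graphs, equipped with an origin and taken up to isomorphism, and $|X|$ for the number of vertices of $X$.

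\smallskip\noindent\emph{Paths and operations.} A vertex is named by any sequence of ports leading to it from the origin $\varepsilon$. Concatenation is written $u.v$, and $|u|$ is the distance from $\varepsilon$ to $u$. The \emph{shift} $X_u$ is $X$ with its origin moved to $u$. The set of all shifts of $X$ is its \emph{anonymous graph}. The \emph{disk} $X^r$ is the subgraph induced by the vertices with $|u|\le r+1$, with labels kept up to distance $r$. Two graphs are close when they share a large disk, and this makes $\X$ a compact metric space \cite{AMN}. Finite graphs are isolated points, and there are finitely many of each size.

\smallskip\noindent\emph{Symmetries.} Automorphisms preserve ports and labels, but may move the origin. An automorphism is determined by the image of one vertex, so automorphism groups act freely. We have $X_u=X_v$ if and only if some automorphism sends $u$ to $v$.

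\begin{definition}[Asymmetric, layered]
A graph is \emph{asymmetric} if its only automorphism is the identity. It is \emph{layered} if it has a non-identity automorphism of finite order which moves all vertices by a bounded distance.
\end{definition}
For instance, a ladder whose two rails can be exchanged is layered. A labelled grid $\Z^d$ never is, since its automorphisms are translations.

\begin{definition}[Subshift, sector]
A \emph{subshift} is a closed set $\Y\subseteq\X$ which is stable under shifts. It is \emph{of finite type} if, for some $r$, it consists of all the $X$ whose disks $X_u^r$ belong to a given list. A \emph{sector} of $\Y$ is a subset which is open and closed in $\Y$, and stable under shifts.
\end{definition}
By compactness, membership in a sector can be read from a disk of fixed radius. Also by compactness, a sector without infinite graphs is a finite set. The set $\Y_N$ of graphs of $\Y$ with at most $N$ vertices is a sector.

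\section{Causal Graph Dynamics and Invertibility}\label{sec:cgd}

\begin{definition}[CGD over a subshift \cite{AMP}]
A \emph{CGD over $\Y$} is a map $F\colon\Y\to\Y$ together with maps $R_X\colon V(X)\to V(F(X))$ satisfying the following.
\begin{itemize}
\item[$\bullet$] \emph{Shift-invariance.} $F(X_u)=F(X)_{R_X(u)}$ and $R_X(u.v)=R_X(u).R_{X_u}(v)$.
\item[$\bullet$] \emph{Continuity.} For all $X$ and $s$ there is $r$ such that, whenever $X'\in\Y$ and $X'^r=X^r$, we have $F(X')^s=F(X)^s$, and the restrictions of $R_X$ and $R_{X'}$ to the preimages of this disk have domains inside $X^r$ and coincide.
\item[$\bullet$] \emph{Boundedness.} There is $b$ such that, for all $X$, every vertex of $F(X)$ lies within distance $b$ of $\im R_X$.
\end{itemize}
It is \emph{invertible} if $F$ is a bijection of $\Y$. It is \emph{reversible} if moreover $(F^{-1},S_\bullet)$ is a CGD for some $S_\bullet$. It is \emph{almost-vertex-preserving} if there is an integer $p$ such that $R_X$ is bijective whenever $|X|>p$.
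\end{definition}
Shift-invariance gives $R_X(\varepsilon)=\varepsilon$. By compactness, $r$ can be chosen independently of $X$.

\begin{lemma}[Continuity in three parts]\label{lem:cont}
A shift-invariant $(F,R_\bullet)$ is continuous if and only if the following hold.
\begin{itemize}
\item[]\emph{(C1)} The map $F$ is continuous.
\item[]\emph{(C2)} For every path $u$ of $X$, a path naming $R_X(u)$ also names $R_{X'}(u)$ for all $X'$ close enough to $X$.
\item[]\emph{(C3)} For every $s$ there is $t$ such that $|R_X(u)|\le s$ implies $|u|\le t$, for all $X,u$.
\end{itemize}
In this case there is an integer $\lambda$ such that $|R_X(u)|\le\lambda|u|$ for all $X,u$.
\end{lemma}
\begin{proof}
Continuity gives (C1) directly, (C2) by taking $s$ and $r$ larger than the paths involved, and (C3) by the uniformity of $r$. Conversely, fix $X$ and $s$. By (C3), only vertices within a fixed distance $t$ of the origin can be sent into the disk of radius $s$. Apply (C1), and apply (C2) to each of these finitely many vertices. Finally, (C2) and compactness bound $|R_X(u)|$ for $|u|=1$, and shift-invariance propagates this bound along paths.\qed
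\end{proof}

\noindent\emph{Invertibility.} For the rest of this section $(F,R_\bullet)$ is an invertible CGD over an arbitrary subshift $\Y$. By compactness $F^{-1}$ is continuous. We measure how far $R_X$ is from being injective, and then from being surjective.

\begin{lemma}[Fibres]\label{lem:fibres}
The number $m(X)=|R_X^{-1}(\varepsilon)|$ is finite, locally constant, and invariant under shifts. All non-empty fibres of $R_X$ have $m(X)$ elements. If $m(X)>1$ then $X$ is layered.
\end{lemma}
\begin{proof}
Finiteness and local constancy follow from continuity with $s=0$. Let $K$ be the group of automorphisms $\gamma$ of $X$ with $R_X\circ\gamma=R_X$. If $R_X(u)=R_X(v)$, then $F(X_u)=F(X_v)$, and so $X_u=X_v$. Thus $u.w\mapsto v.w$ is an automorphism. It belongs to $K$, because
\[R_X(v.w)=R_X(v).R_{X_v}(w)=R_X(u).R_{X_u}(w)=R_X(u.w).\]
Hence the fibres are the orbits of $K$, and they all have size $|K|=m(X)$. The fibre through $u$ is $u.R_{X_u}^{-1}(\varepsilon)$. This gives $m(X_u)=m(X)$, and shows by (C3) that the elements of $K$ move all vertices by a bounded distance.\qed
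\end{proof}
Together with boundedness, this shows that $F(X)$ is finite if and only if $X$ is.

\begin{definition}[Strand]
Given $Y\in\Y$ and a vertex $y$ of $Y$, the \emph{strand} of $y$ is the set of vertices $[y]=y.\im R_{F^{-1}(Y_y)}$.
\end{definition}

\begin{lemma}[Strands]\label{lem:strands}
The strands partition $V(Y)$, and each of them meets every ball of radius $b$. Their number $k(Y)$ is finite, locally constant, and invariant under shifts.
\end{lemma}
\begin{proof}
Clearly $y\in[y]$. Let $X=F^{-1}(Y_y)$, and let $z=y.R_X(u)$ be any element of $[y]$. Then $Y_z=F(X_u)$, so
\[[z]=\{y.R_X(u).R_{X_u}(v):v\in X_u\}=\{y.R_X(u.v):v\in X_u\}=[y].\]
Thus the strands form a partition, which does not depend on the origin. Boundedness at $X$ says that $[y]$ meets every ball of radius $b$. So $k(Y)$ is the number of classes into which the ball of radius $b$ around $\varepsilon$ is cut.

Let $y$ and $y.w$ lie in this ball, with $|w|\le 2b$. They are in the same strand if and only if $w\in\im R_{F^{-1}(Y_y)}$. By continuity this depends only on a disk of $F^{-1}(Y_y)$, hence only on a disk of $Y$.\qed
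\end{proof}

The map $R_X$ is bijective if and only if $m(X)=k(F(X))=1$. We obtain:
\begin{proposition}[Defect sector]\label{prop:defect}
The set $D=\{X\in\Y:R_X\text{ is not bijective}\}$ is a sector.
\end{proposition}

\section{Invertibility and almost-vertex-preservation}\label{sec:preservation}

\begin{definition}[Tame subshift]
A subshift is \emph{tame} if every sector which contains an infinite graph also contains
\emph{(a)} a finite graph, and
\emph{(b)} a graph which is not layered.
\end{definition}

\begin{theorem}[Invertible implies almost-vertex-preserving]\label{th:tame}
Let $(F,R_\bullet)$ be an invertible CGD over a tame subshift. The graphs $X$ for which $R_X$ is not injective are finite, and finite in number. If $p$ bounds their sizes, then $R_X$ is bijective whenever $|X|>p$.
\end{theorem}
The middle step below is a counting argument of the kind used for surjunctivity of residually finite groups \cite{Gottschalk}.
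\begin{proof}
[Injectivity] The sector $\{m>1\}$ consists of layered graphs. By (b) it contains no infinite graph, so it is a finite set.

\noindent[Finite graphs] Let $N\ge p$. If $|X|>N$ then $R_X$ is injective, so $|F(X)|>N$. Hence $F^{-1}$ maps the finite set $\Y_N$ into itself, and therefore onto itself. Now let $|X|=N>p$. Then $|F(X)|\le N$, so the injection $R_X$ is a bijection.

\noindent[Infinite graphs] We have just shown that the sector $D\setminus\Y_p$ contains no finite graph. By (a) it is empty.\qed
\end{proof}

\begin{proposition}[Tame families]\label{prop:tame}
The following subshifts are tame.
\begin{enumerate}
\item Those stable under taking connected subgraphs, such as $\X$, the trees, or the planar graphs. For these, if $r$ is a continuity radius of $(F,R_\bullet)$ for $s=0$, Theorem~\ref{th:tame} holds with $p=2\sum_{i=0}^{r+1}|\pi|^i$.
\item Those in which finite graphs are dense and no infinite graph is layered, such as the subshift generated by any sequence of labelled tori $(\Z/n\Z)^d$ with $n\to\infty$.
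\item Those of finite type with $|\pi|\le2$.
\end{enumerate}
\end{proposition}
\begin{proof}
[1] We break symmetries by making the number of vertices prime, as in \cite{AMPconf}. Fix $r$, let $M=\sum_{i=0}^{r+1}|\pi|^i$, and let $|X|>2M$. By Bertrand's postulate there is a prime $q$ with $M<q\le2M$. Start from the subgraph induced by the ball of radius $r+1$. Add further vertices of $X$ one at a time, each by a single edge, until there are $q$ of them. The resulting $X'\in\Y$ satisfies $X'^r=X^r$.

The graph $X'$ has a vertex of degree one and a vertex of larger degree. Its automorphism group acts freely but not transitively on a set of prime size, so it is trivial. Since $r$ is arbitrary, every infinite graph is a limit of finite asymmetric graphs, which gives (a) and (b). For the $r$ of the statement we get $m(X)=m(X')=1$, which gives the bound.

\noindent[2] This is immediate, as sectors are open.

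\noindent[3] An infinite graph $X$ of degree at most two is a ray or a line. It is not layered, since a non-identity automorphism of finite order would be a reflection of a line. Choose $r$ large enough both for the list defining $\Y$ and for the sector under consideration. Read the labels and ports along a one-way infinite path of $X$. Some word of length $2r+5$ has two disjoint occurrences. Gluing these yields a finite cycle, all of whose disks of radius $r$ occur in $X$. This cycle lies in the sector.\qed
\end{proof}

A classical subshift of $\Z^d$ contains no finite graph, but entropy can take over the role of counting. Recall that its entropy is $h=\lim n^{-d}\log N(n)$, where $N(n)$ is the number of patterns occurring on a cube of side $n$. Notice that a transitive subshift has no sector besides $\emptyset$ and itself.

\begin{theorem}[Vertex-preservation over grids]\label{th:grid}
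Let $\Y$ be a subshift of vertex labellings of the grid $\Z^d$, with positive entropy and no sector besides $\emptyset$ and $\Y$. For every invertible CGD over $\Y$, all the maps $R_X$ are bijective.
\end{theorem}
\begin{proof}
Grids are not layered, so $m=1$. The function $k$ is constant. Suppose that $k\ge2$. Then every ball of radius $b$ of $F(X)$ contains a vertex outside $\im R_X$. Hence there is $c>0$, independent of $X$, such that $\im R_X$ fills at most a fraction $1-c$ of any large cube.

Choose $r$ so that $X^r$ determines $F(X)^b$ and the images of the neighbours of $\varepsilon$. Let $n$ be large, let $L=\lceil\sqrt n\,\rceil$, and let $Q=[0,n)^d\subseteq V(F(X))$. Cut $V(X)$ into cubes of side $L$. Call one of them \emph{useful} if its image under $R_X$ comes within distance $b$ of $Q$. These images all lie in the cube $Q'$ concentric with $Q$ of side $n'=n+2(b+\lambda dL)$. As $R_X$ is injective, there are at most $M=(1-c)(n'/L)^d$ useful cubes.

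For each useful cube, record the position in $Q'$ of the image of its least corner, and the pattern of $X$ on the concentric cube of side $L+2r+2$. This record determines the image of every vertex of the useful cube, and the labels of $F(X)$ within distance $b$ of these images. By boundedness, the records together determine $F(X)$ on $Q$. Since $F$ is onto,
\[N(n)\le\bigl(1+n'^d\,N(L+2r+2)\bigr)^M.\]
Take logarithms, divide by $n^d$, and let $n\to\infty$. We get $h\le(1-c)h$, a contradiction.\qed
\end{proof}

\section{Reversible Causal Graph Dynamics}\label{sec:reversibility}

The passage from vertex-preservation to reversibility follows \cite{AMP,ADE}, and works over any subshift.

\begin{lemma}[Inverting the vertex maps]\label{lem:inverse}
An invertible, almost-vertex-preserving CGD over a subshift is reversible.
\end{lemma}
\begin{proof}
Choose $N\ge p$ with $F(\Y_p)\subseteq\Y_N$. Then $F$ maps the finite set $\Y_N$ into itself. So it permutes $\Y_N$, and also $\Y\setminus\Y_N$. We treat these two sectors separately.

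\noindent[Small graphs] On $\Y_N$ we have $F^{-1}=F^q$ for some $q\ge1$. Let $S_\bullet$ be the composite of the $q$ corresponding vertex maps. This is shift-invariant. Continuity and boundedness are automatic over a finite set of finite graphs.

\noindent[Large graphs] For $Y=F(X)$ outside $\Y_N$, let $S_Y=R_X^{-1}$. If $y=R_X(u)$ and $z=R_{X_u}(v)$, then $F^{-1}(Y_y)=X_u$ and $S_Y(y.z)=u.v=S_Y(y).S_{Y_y}(z)$. This is shift-invariance. Condition (C1) holds by compactness. If $Y'$ is close to $Y$, then $X'=F^{-1}(Y')$ is close to $X$, so $R_X(u)=y$ implies $R_{X'}(u)=y$, that is $S_{Y'}(y)=u$. This is (C2). Condition (C3) follows from $|y|\le\lambda|S_Y(y)|$. Boundedness holds since $S_Y$ is onto.\qed
\end{proof}

Combining the lemma with Theorems~\ref{th:tame} and~\ref{th:grid} gives our extension of the main theorem of \cite{AMP}, which is the case $\Y=\X$.

\begin{theorem}[Invertible implies reversible]\label{th:rev}
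Let $\Y$ be tame, or be a subshift of $\Z^d$ with positive entropy and no sector besides $\emptyset$ and $\Y$. Then every invertible CGD over $\Y$ is reversible.
\end{theorem}

Say that $F$ \emph{merges anonymous graphs} if there are $X,X'$ which are not shifts of each other, whilst $F(X),F(X')$ are. The inverse of such an $F$ is not shift-invariant for any choice of $S_\bullet$. In the absence of symmetries, this is the only obstruction.

\begin{theorem}[Reversibility criterion]\label{th:criterion}
Suppose that every sector of $\Y$ containing an infinite graph contains an asymmetric graph. For an invertible CGD over $\Y$, the following are equivalent:
\begin{enumerate}
\item it is reversible;
\item it does not merge anonymous graphs;
\item it is almost-vertex-preserving.
\end{enumerate}
\end{theorem}
\begin{proof}
We have seen $3\Rightarrow1\Rightarrow2$. Assume 2. Let $Y=F(X)$ be asymmetric and let $y\in Y$. By assumption $F^{-1}(Y_y)=X_u$ for some $u$. Thus $Y_y=Y_{R_X(u)}$, and asymmetry gives $y=R_X(u)$. Hence $k(Y)=1$.

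So the sector $\{k>1\}$ contains no asymmetric graph. By Lemma~\ref{lem:fibres}, neither does $\{m>1\}$. Both are therefore finite sets of finite graphs, and so is $D=\{m>1\}\cup F^{-1}\{k>1\}$.\qed
\end{proof}

\section{Invertible but irreversible Causal Graph Dynamics}\label{sec:counter}

Each example below comes from a rule $G\mapsto G'$ on graphs without origin, together with a map $V(G)\to V(G')$ along which the origin is moved. The rules commute with isomorphisms, which gives shift-invariance. They are local, which gives (C1) and (C2). The vertex maps distort distances by at most a constant factor and an additive constant, and come within bounded distance of every vertex. This gives (C3) and boundedness. What needs proof is that $F$ is a bijection and that it is not reversible.

\subsection{Trees, and subshifts of finite type}

Take the ports $p,0,1$. Let $\mathcal T$ be the subshift of trees in which all ports are used, and every edge joins a port $p$ to a port $0$ or $1$. Each vertex $v$ has a parent $Pv$, through port $p$, and two children $C_0v$ and $C_1v$. Its \emph{type} $t(v)\in\Z/2$ is the port of $Pv$ to which it is attached.

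A pointed tree is determined by its \emph{spine} $x_n=t(P^n\varepsilon)$, and every sequence in $\{0,1\}^\N$ is a spine. Any two vertices have a common ancestor. Hence two trees are shifts of each other if and only if their spines agree after deleting a finite prefix from each.

The rule is the following.
\begin{quote}
Every vertex of type $1$ exchanges its ports $0$ and $1$. The origin moves to its former child $C_0\varepsilon$.
\end{quote}
In other words the parent map is kept, the new types are $t'=t+t\circ P$, and $R_X(v)=C_0v$.

\begin{proposition}[Gray code]\label{prop:gray}
This CGD is invertible over $\mathcal T$, but not reversible.
\end{proposition}
\begin{proof}
On spines, $F(x)=(x_0,\;x_0+x_1,\;x_1+x_2,\ldots)$. This is a bijection, whose inverse takes partial sums. The trees $000\ldots$ and $111\ldots$ are not shifts of each other, but their images $000\ldots$ and $100\ldots$ are.\qed
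\end{proof}
The map on spines is the classical Gray code. Its inverse is a generator of the lamplighter automaton \cite{GZ}, and the analogous notion of a map preserving tail equivalence in both directions is studied in \cite{MM}.

The subshift $\mathcal T$ is not of finite type, since cycles of every length must be forbidden. We rule them out with tiles. By Berger's theorem \cite{Berger,Robinson} there is a finite set $\Theta$ of Wang tiles which tiles the plane, but admits no tiling invariant under a non-zero translation.

\begin{proposition}[Finite type]\label{prop:sft}
There is an invertible, non-reversible CGD over a subshift of finite type of unlabelled graphs with three ports.
\end{proposition}
\begin{proof}
[The subshift] We first use five ports $p,0,1,e,w$, and vertex labels in $\Theta$. Write $Ev$ for the neighbour of $v$ through port $e$. Impose the following local conditions.
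\begin{itemize}
\item[$\bullet$] All ports are used. Every edge joins $p$ to $0$ or $1$, or joins $e$ to $w$.
\item[$\bullet$] $PE=EP$ and $t\circ E=t$.
\item[$\bullet$] The tile of $v$ matches that of $Ev$ on its east side, and that of $Pv$ on its north side.
\end{itemize}
Then $E$ is a bijection which commutes with $P,C_0,C_1$. For any $T\in\mathcal T$ the product $T\times\Z$ carries such a graph: fix a tiling of the plane, and give $(s,j)$ the tile in column $j$ and in the row given by the height of $s$ in $T$.

\smallskip\noindent[All graphs are products] Let $G$ satisfy the conditions, and let $T\in\mathcal T$ have the same spine as $G$. There is a map $\phi\colon T\to G$ which preserves the origin and the types, and commutes with $P,C_0,C_1$. The map $\psi(s,j)=E^j\phi(s)$ from $T\times\Z$ to $G$ preserves ports, and is onto as $G$ is connected.

Suppose that $\psi(s,j)=\psi(s',j')=z$. Let $\theta(i,n)$ be the tile of $E^iP^nz$. This is a tiling of the half-plane $\Z\times\N$. Choose $a,a'\geq0$ with $P^as=P^{a'}s'$. Then
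\[\theta(i-j,n+a)=\theta(i-j',n+a')\qquad\text{for all }i\in\Z,\ n\ge0.\]
If $(j,a)\ne(j',a')$, a limit point of the downward translates of $\theta$ is a tiling of the plane with a non-zero period, which is excluded. So $j=j'$ and $a=a'$. Now $s$ and $s'$ have the same $a$-th ancestor, and both have the sequence of types $t(P^nz)$. Hence $s=s'$, and $\psi$ is an isomorphism.

\smallskip\noindent[The dynamics] Apply the same rule as before, keeping $E$ and the tiles. The three conditions are preserved. Let $Y$ be a graph of the subshift, with types $t'$ and origin $o$. A preimage of $Y$ is the same graph pointed at $Po$, with types $t$ such that
\[t+t\circ P=t',\qquad t\circ E=t,\qquad t(o)=0.\]
Since $Y$ is the product of a tree with $\Z$, these equations have exactly one solution. It gives opposite types to siblings, because $t'$ does. So $F$ is a bijection.

Take $Y$ with spine $000\ldots$, and shift it to the sibling of its origin, where the spine is $100\ldots$ The two preimages have spines $000\ldots$ and $111\ldots$ As $E$ preserves spines, they are not shifts of each other. So $F$ merges anonymous graphs.

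\smallskip\noindent[Three ports, no labels] Number the tiles from $1$ to $|\Theta|$, and let $L=|\Theta|+6$. Replace each vertex $v$ by a chain $v_1,\ldots,v_L$ with edges $\{v_h\port a,v_{h+1}\port b\}$. The five ports of $v$ become the ports $c$ of $v_1,\ldots,v_5$. If $v$ has tile number $i$, add the edge $\{v_{5+i}\port c,v_L\port c\}$.

The chains can be recognized locally, as the maximal paths of $ab$-edges. So the encoded graphs, pointed anywhere, form a subshift of finite type. Its elements correspond bijectively to pairs $(X,h)$, where $h$ is the position of the origin in its chain. Let the dynamics send $(X,h)$ to $(F(X),h)$, and the vertex $v_{h'}$ to $R_X(v)_{h'}$. This is again an invertible CGD which merges anonymous graphs.\qed
\end{proof}

\subsection{The line}

Two ports suffice if the subshift need not be of finite type. We identify labelled lines having only $ab$-edges with bi-infinite words. The plan is a Hilbert hotel, as in Weiss's non-surjunctive subshift \cite{Weiss}, except that the vacated room must be a whole sector. For this we use signals of speeds $1$ and $3$, as in firing squad constructions \cite{IM}.

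For $i\ne0$ write $i=2^j(4q+f_i)$ with $f_i=\pm1$, and let $f_0=1$. This is the paperfolding sequence.

\begin{lemma}[A subshift absorbing a sector]\label{lem:hotel}
There are a reversible CA $\tau$, a subshift $W$ of $\Z$, and a non-empty sector $A$ of $W$, such that $\tau(W)=W\setminus A$.
\end{lemma}
\begin{proof}
A cell holds a fixed sign $\epsilon=\pm1$, and a set of particles given by their velocities in $\{\pm1,\pm3\}$. The map $\tau$ first moves every particle according to its velocity. Then, in each cell of sign $\epsilon$, it exchanges the two contents $\{\pm1,\pm3\}$ and $\{\epsilon,-3\epsilon\}$, and leaves any other content alone. Both steps are reversible.

Write each integer $t\ge1$ as $u+s$, where $u$ is a power of two and $0\le s<u$. Let $w^t$ be the configuration with signs $(f_i)$ in which, for $\epsilon=\pm1$ and $v\in\{\epsilon,-3\epsilon\}$, the particles of velocity $v$ occupy the cells
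\[\epsilon u+vs+4u\Z.\]
We claim that $\tau(w^t)=w^{t+1}$. The motion replaces $s$ by $s+1$. An exchange requires particles of velocities $\epsilon$ and $-3\epsilon$ to share a cell, which happens only if $4u$ divides $4(s+1)$. So there is no exchange when $s+1<u$. When $s+1=u$, all four velocities occupy exactly the cells $2u+4u\Z$. Those of sign $\epsilon$ among these cells form the set $2\epsilon u+8u\Z$, and their content becomes $\{\epsilon,-3\epsilon\}$. The result is $w^{2u}$, which proves the claim.

Let $A$ be the subshift generated by $w^1$, and let $W'$ be that generated by all the $w^t$ with $t\ge2$. Put $W=A\cup W'$, so that $\tau(W)=W'$. Any eight consecutive cells hold exactly eight particles in $A$, and at most four in $W'$. So these two closed sets are disjoint, and both are sectors of $W$.\qed
\end{proof}

\begin{proposition}[Two ports]\label{prop:line}
There is an invertible, non-reversible CGD over a subshift of $\Z$.
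\end{proposition}
\begin{proof}
For $x\in W$, let $\hat x$ be the word obtained by inserting a blank after each letter. Write $\hat x^0$ for this word pointed at the letter $x_0$, and $\hat x^1$ for it pointed at the next blank. These words form a subshift $\hat W$. Let $\Y$ be the union of $\hat W$ and two copies $W_0,W_1$ of $W$, over three disjoint alphabets. For $h\in\{0,1\}$, define:
\[\begin{array}{lll}
F(x)=\tau^{-1}(x)\in W_h,\quad & R(i)=i,\quad & \text{for $x$ in the copy of $W\setminus A$ in $W_h$;}\\[2pt]
F(x)=\hat x^h, & R(i)=2i,\quad & \text{for $x$ in the copy of $A$ in $W_h$;}\\[2pt]
F(\hat x^h)=\widehat{\tau(x)}{}^h, & R(i)=i, & \text{for $x\in W$.}
\end{array}\]
The domains are sectors, and each line is a local rule. The three lines are bijections onto $W_h$, onto $\{\hat x^h:x\in A\}$ and onto $\{\hat x^h:x\in W\setminus A\}$ respectively. So $F$ is invertible. It sends the two copies of any $x\in A$ to shifts of each other, so it merges anonymous graphs.\qed
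\end{proof}

We can now give the complete answer to the conjecture, in terms of the degree.

\begin{theorem}[Range of the conjecture]\label{th:ports}
Fix the set of ports $\pi$, and allow any finite sets of labels. Invertibility implies reversibility
\begin{itemize}
\item[$\bullet$] over every subshift, if and only if $|\pi|\le1$;
\item[$\bullet$] over every subshift of finite type, if and only if $|\pi|\le2$.
\end{itemize}
For $|\pi|\ge3$, it is undecidable whether the implication holds over a given subshift of finite type.
\end{theorem}
\begin{proof}
With $|\pi|\le1$ there are no infinite graphs, so every subshift is tame. Subshifts of finite type with $|\pi|=2$ are tame by Proposition~\ref{prop:tame}. Theorem~\ref{th:rev} applies in both cases. Propositions~\ref{prop:line} and~\ref{prop:sft} give the converses, since forbidding superfluous ports is a local condition.

For undecidability, carry out the construction of Proposition~\ref{prop:sft} with the tiles $\Theta\times\Theta'$, where $\Theta'$ is any set of Wang tiles. Add to the subshift the one-vertex graph without edges, fixed by $F$. If $\Theta'$ tiles the plane, the implication fails. If not, then $\Theta'$ tiles no half-plane, so the subshift is reduced to that one graph and the implication holds. Whether $\Theta'$ tiles the plane is undecidable \cite{Berger}.\qed
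\end{proof}

\subsection{No hypothesis can be dropped}

The subshift of Proposition~\ref{prop:line} contains no layered graph, so (a) cannot be dropped from the definition of tameness. Adding to $W$ a free binary track, left untouched by $\tau$, makes its entropy positive. So the absence of sectors cannot be dropped from the second case of Theorem~\ref{th:rev}. The next example shows that (b) is needed too, and so is the hypothesis of Theorem~\ref{th:criterion}.

\begin{proposition}[Dense finite graphs]\label{prop:dense}
There is an invertible, non-reversible CGD over a subshift in which finite graphs are dense. It does not merge anonymous graphs.
\end{proposition}
\begin{proof}
Let $G$ be an abelian group generated by $\alpha$ and $\beta$. Write $(G;\alpha,\beta)$ for the graph on $G$ with edges $\{g\port a,(g+\alpha)\port a'\}$ and $\{g\port b,(g+\beta)\port b'\}$. All its shifts are equal. Such graphs converge when each relation $i\alpha+j\beta=0$ is eventually always true or always false. Consider the local rule
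\[\tau(G;\alpha,\beta)=\begin{cases}(G/\langle\beta\rangle;\alpha,0)&\text{if $\beta$ has order exactly $2$,}\\ (G;\alpha,\alpha+\beta)&\text{otherwise,}\end{cases}\]
whose vertex maps are the quotient map and the identity respectively.

Let $\W$ be the closure of the graphs $H(n,j)=(\Z/2^n;1,j)$, for $n\ge2$ and $0\le j\le2^{n-1}$. We have $\tau H(n,j)=H(n,j+1)$ for $j<2^{n-1}$, and $\tau H(n,2^{n-1})=H(n-1,0)$ for $n\ge3$. By compactness, $\tau$ maps $\W\setminus\{H(2,2)\}$ onto $\W$.

This map is injective. Indeed, the second case is injective, and it never produces a zero second generator, as $\alpha+\beta\ne0$ throughout $\W$. The first case always produces one. It concerns only the graphs $H(n,2^{n-1})$ and their limit $\Z\times\Z/2$, whose images are cyclic groups of pairwise different orders.

Let $Z_n$ be the cycle $\Z/2^n$ using only the ports $a,a'$, and let $Z_\infty$ be the corresponding line. Put $\Y=\W\cup\{Z_n:2\le n\le\infty\}$. Let $F=\tau$ on $\W\setminus\{H(2,2)\}$. Let $F(H(2,2))=Z_2$, with $R$ the identity of $\Z/4$. Let $F(Z_n)=Z_{n+1}$ and $F(Z_\infty)=Z_\infty$, with $R(i)=2i$. This is an invertible CGD. Each anonymous graph has only one pointing, so none are merged.

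Suppose that $(F^{-1},S_\bullet)$ were a CGD. By shift-invariance, $S_{Z_{n+1}}$ would be a group homomorphism $\Z/2^{n+1}\to\Z/2^n$. It would send the vertex $2^n$, which lies at distance $2^n$ from the origin, to the origin. This contradicts (C3) for large $n$.\qed
\end{proof}

There remains the entropy hypothesis. We store a stack of bits along a hierarchy of wires, laid out as in Robinson's tilings \cite{Robinson}.

\begin{proposition}[Zero entropy]\label{prop:zero}
There is an invertible, non-reversible CGD over a subshift $\Y$ of $\Z^3$ with no sector besides $\emptyset$ and $\Y$.
\end{proposition}
\begin{proof}
[Wires] Let $I_j=2^j+2^{j+1}\Z$. For $x\in I_j$ put $x^+=x+2^jf_x$. This maps $I_j$ onto $I_{j+1}$. From each $(x,y)\in I_j^2$ draw a wire of level $j$, horizontally to $(x^+,y)$ and then vertically to $(x^+,y^+)$. The horizontal segments of level $j$ lie in rows of $I_j$, and the vertical ones in columns of $I_{j+1}$. Two segments of the same level either coincide or share no edge. So each edge used by a wire has a well-defined direction and successor, the last edge of a wire being followed by the first edge of the next.

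Give the edges of a wire of level $j$ the consecutive heights $2^{j+1}-2,\ldots,2^{j+2}-3$. Taking the successor raises the height by one. The edges without a predecessor are those of height $0$, and one of them starts at each point of $I_0^2$.

\smallskip\noindent[A stack] Given $d\in\{0,1\}^\N$, label each used edge with its direction, the direction of its successor, and the bit $d_{\mathrm{height}}$. Store each edge label on the west or south endpoint. Let $B$ be the subshift of $\Z^2$ generated by all these configurations.

Let $\mathrm{top}(z)$ be the bit carried by the edges of $z$ without a predecessor. Let $\mathrm{pop}$ make every edge copy the bit of its successor. Conversely, we push a bit by writing it on the edges without a predecessor, and making the other edges copy a predecessor. These are local rules. On the generating configurations they implement $d\mapsto(d_0,d_1d_2\ldots)$ and its inverse. By density, $(\mathrm{top},\mathrm{pop})$ is a homeomorphism $B\to\{0,1\}\times B$, where $\mathrm{top}$ is invariant under shifts and $\mathrm{pop}$ commutes with them.

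\smallskip\noindent[The dynamics] For $i\in\Z$ and $z\in B$, let $\langle i,z\rangle$ be the labelling of $\Z\times\Z^2$ which equals $z$ on the plane $\{i\}\times\Z^2$ and is blank elsewhere. These labellings, together with the all-blank one, form a subshift $\Y$. Every non-empty sector contains the blank labelling, so $\Y$ is the only one. Let $F$ fix the blank labelling, and put
\[F\langle i,z\rangle=\langle 2i+\mathrm{top}(z),\mathrm{pop}(z)\rangle,\qquad R(i,x,y)=(2i,x,y).\]
This is an invertible CGD. The graphs $\langle0,z\rangle$ and $\langle1,z\rangle$ are shifts of each other. Their preimages have different values of $\mathrm{top}$, so they are not.\qed
\end{proof}

\section{Conclusion}

\emph{Summary of results.} An invertible CGD over a subshift comes with two locally constant integers, the size of its fibres and the number of its strands. Over tame subshifts, and over transitive grid subshifts of positive entropy, both equal one outside finitely many finite graphs, and the dynamics is reversible. Without these hypotheses invertibility does not imply reversibility. The conjecture of \cite{ADE} fails from two ports onwards, and from three ports onwards for subshifts of finite type.

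\smallskip\noindent\emph{Future work.} Our conditions on the subshift are sufficient but not necessary, and Theorem~\ref{th:ports} excludes a decidable characterization. The counterexample of finite type has exponential growth, and we have not found one supported by a grid. We have not settled whether the entropy hypothesis is needed in dimension two. The block representation of \cite{AMP} over subshifts has not been addressed here.

\end{document}
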